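# A short proof of the stability of Minkowski space for the Einstein–Klein–Gordon equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the LeFloch–Ma theorem that Minkowski space is nonlinearly stable in the presence of a massive scalar field. The metric is measured in the energy of the scaling vector field, in which it gains one Lorentz boost over the matter. This gain makes the commuted system triangular, so that one bootstrap assumption, two energy inequalities and two ordinary differential equations suffice. The proof needs 8 commutations instead of 14, and it lowers the growth of the top-order Klein–Gordon energy from $s^{1/2+\delta}$ to $s^\delta$.

## 1. Introduction

### 1.1. The theorem

For $c>0$, consider
$$R_{\alpha\beta}-\tfrac12Rg_{\alpha\beta}=T_{\alpha\beta}:=\partial_\alpha\phi\,\partial_\beta\phi-\tfrac12(\partial^\gamma\phi\,\partial_\gamma\phi+c^2\phi^2)g_{\alpha\beta},\qquad \Box_g\phi=c^2\phi .$$
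Let $m$ be the Minkowski metric and $\Box=-\partial_t^2+\Delta_x$. Put
$$r=|x|,\quad \omega=x/r,\quad u=t-r,\quad s=\sqrt{t^2-r^2},\quad S=x^\alpha\partial_\alpha,\quad L_i=x^i\partial_t+t\partial_i .$$
Our unknown $H$ is defined by
$$\mathfrak g^{\alpha\beta}:=\sqrt{|g|}\,g^{\alpha\beta}=m^{\alpha\beta}+H^{\alpha\beta},\qquad |g|=|\det g|.$$
The wave gauge $\Box_gx^\alpha=0$ is then the linear condition $\partial_\alpha H^{\alpha\beta}=0$. In this gauge the Schwarzschild metric is
$$g_M=-\frac{r-M}{r+M}dt^2+\frac{r+M}{r-M}dr^2+(r+M)^2d\omega^2 .$$

**Data.** Fix $s_0>3$. Let $\Sigma$ be either the hyperboloid $\{s=s_0\}$ or the hyperplane $\{t=s_0\}$. Smooth Cauchy data on $\Sigma$ are *admissible* if they satisfy the constraints and the wave gauge condition, and agree where $u\le3$ with the data of $(g_M,0)$ for some $M\ge0$. Their *size* is
$$M+\|(H,\phi)\|_{W^{N+1,2}}+\|\partial_t(H,\phi)\|_{W^{N,2}},$$
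with norms taken on the ball $\Sigma\cap\{u\ge3\}$.

Any data on a hyperboloid or hyperplane that are Schwarzschild outside a compact set take this form after a dilation (which changes $c$) or a time translation. Geometric data give such Cauchy data through the usual choice of lapse and shift. By the positive mass theorem, $M\ge0$ is no restriction.

**Norms.** Let $\mathcal K=\{u\ge1,\ s\ge s_0\}$, and let $\Sigma_s\subset\mathcal K$ be the level sets of $s$. Write $\|\cdot\|_p$ for the norm of $L^p(\Sigma_s,\,dx/t^3)$. Define
$$h[w]=t|w|+t|Sw|+s|Lw|+s^2|\partial w|,\qquad \Phi[w]=t^{1/2}\big(t|w|+|Lw|+s|\partial w|\big).$$
Then $\|\Phi[w]\|_2^2$ is equivalent to the usual Klein–Gordon energy on $\Sigma_s$, and $\|h[w]\|_2^2$ dominates the usual wave energy.

For a word $I=Z_1\cdots Z_n$ in the letters $\partial_\alpha$ (translations) and $L_i$ (boosts), put
$$|I|=n,\quad H_I=\mathcal L_{Z_1}\cdots\mathcal L_{Z_n}H,\quad \phi_I=Z_1\cdots Z_n\phi,\quad h_I=h[H_I],\quad \Phi_I=\Phi[\phi_I].$$
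Here $\mathcal L$ is the Lie derivative. All other derivatives act on Cartesian components.

**Theorem 1.** *Let $N\ge8$ and $0<\delta\le1/6$. There are $\epsilon_0,C>0$ such that admissible data of size at most $\epsilon^2$, with $\epsilon\le\epsilon_0$, have a smooth solution in wave coordinates on the whole region above $\Sigma$. This solution is a globally hyperbolic development of the data and is future causally geodesically complete. It equals $(g_M,0)$ for $u\le3$, and in $\mathcal K$*
$$\sum_{|I|\le N}\big(\|h_I\|_2+\|\Phi_I\|_2\big)\le C\epsilon^2s^\delta,\qquad |g-m|\le C\epsilon^2t^{-1}s^\delta,\qquad|\phi|\le C\epsilon t^{-3/2}.$$

### 1.2. Previous results

The vacuum case is due to Christodoulou and Klainerman [7]. Lindblad and Rodnianski [8] proved it in wave coordinates and included a massless field.

For a massive field, stability was announced by LeFloch and Ma in [1, Theorem 3.1]. The precise statement and the proof are in their monograph [2, Theorem 2.4]. After dilation by 3, its data are our hyperplane data with $s_0=6$. It takes $N\ge14$ and allows the top-order Klein–Gordon norm to grow like $s^{1/2+\delta}$. Wang [4] independently developed a geometric approach for data that are Schwarzschild outside a compact set.

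Ionescu and Pausader [5], and LeFloch and Ma [6], later treated non-compact perturbations in book-length works. That extension is not considered here. See [9] for a recent survey. I know of no short proof for the full system, and recent work such as [10] still relies on [2].

### 1.3. What is new

The proof in [2] uses separate low- and high-order bootstrap assumptions, weighted Hardy inequalities, an $L^\infty$–$L^\infty$ estimate from the fundamental solution of the wave equation, and several rounds of refined pointwise bounds. We replace these by three observations.

1. **The scaling energy works for the full metric at top order.** The spectral gap of hyperbolic space makes it coercive, and the Schwarzschild tail is a small perturbation. Sobolev's inequality alone then gives almost sharp decay.
2. **This energy gains a boost.** The dangerous coefficient $sH_J$ in the commuted Klein–Gordon equation is controlled by the metric energy with one boost fewer. Giving translations weight 2 and boosts weight 5 turns the coupled estimates into a single induction.
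3. **The gauge condition is linear in $H$.** It therefore holds exactly for every $H_I$, and integration in $t$ yields the gauge estimates at all orders.

Several tools are borrowed. For simplified model systems, the scaling multiplier appears in LeFloch–Oliver–Tsutsumi [11], and a conformal energy is used by Chen–Lindblad [12]. The reduction of the wave equation to hyperbolic space is as in Tataru [18]. The Sobolev inequality on hyperboloids and the Klein–Gordon ODE go back to Klainerman [14] and Hörmander [15], with the curved ODE in [3]. The weak null structure and the transport argument come from [8], and commuting with Lie derivatives follows [13].

The only results used without proof are the classical facts in §2.1 and the Euclidean Sobolev inequalities.

## 2. Preliminaries

Put $\eta=4^{-5N-1}\delta$. Implicit constants depend only on $c,s_0,N,\delta$, and $\epsilon$ is small in terms of them.

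### 2.1. Classical facts

**The reduced equations.** Let $P=\mathfrak g^{\alpha\beta}\partial_\alpha\partial_\beta$ and $\kappa=c^2\sqrt{|g|}$. In wave gauge $P=\partial_\alpha\mathfrak g^{\alpha\beta}\partial_\beta$, and the equations take the Landau–Lifshitz form [16, §2.1]
$$PH^{\alpha\beta}=\Lambda^{\alpha\beta}+2|g|T^{\alpha\beta},\qquad (P-\kappa)\phi=0, \tag{1}$$
where
$$\begin{aligned}\Lambda^{\alpha\beta}={}&\partial_\mu H^{\alpha\nu}\partial_\nu H^{\beta\mu}+\tfrac12g^{\alpha\beta}g_{\mu\nu}\partial_\lambda H^{\mu\tau}\partial_\tau H^{\nu\lambda}-2g_{\nu\tau}g^{\mu(\alpha}\partial_\lambda H^{\beta)\tau}\partial_\mu H^{\nu\lambda}\\&+g_{\mu\nu}g^{\lambda\tau}\partial_\lambda H^{\alpha\mu}\partial_\tau H^{\beta\nu}\\&+\tfrac18(2g^{\alpha\mu}g^{\beta\nu}-g^{\alpha\beta}g^{\mu\nu})(2g_{\lambda\tau}g_{\rho\sigma}-g_{\tau\rho}g_{\lambda\sigma})\partial_\mu H^{\lambda\sigma}\partial_\nu H^{\tau\rho}.\end{aligned}$$
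Here $g$ is a smooth function of $H$ near $0$, and $\kappa=c^2(1+\frac12m_{\alpha\beta}H^{\alpha\beta})+O(|H|^2)$.

**Local theory** [15, 17]. System (1) has smooth local solutions, unique in domains of dependence. Sufficiently small data give proportionally small solutions on any fixed compact region. A solution continues as long as $H$ stays small and the $W^{N+1,2}\times W^{N,2}$ norms stay bounded on uniformly spacelike slices. If the constraints and the gauge condition hold initially, the gauge condition propagates and the solution satisfies Einstein's equations.

Along future causal curves of $g_M$ the function $u$ is nondecreasing, because $M\ge0$. By uniqueness the solution is $(g_M,0)$ for $u\le3$. In particular,
$$|H_I|+t|\partial H_I|\lesssim M/t\qquad\text{in }\mathcal K\cap\{u\le3\}. \tag{2}$$
If $\Sigma$ is the hyperplane, the region between $\Sigma$ and $\{s=s_0\}$ where $u\ge1$ is compact. So in both cases it remains to solve in $\mathcal K$, with $\|h_I\|_2+\|\Phi_I\|_2\lesssim\epsilon^2$ at $s=s_0$ for $|I|\le N$.

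### 2.2. Calculus in $\mathcal K$

In $\mathcal K$ we have $1\le u\le s\le t\le s^2$ and $s^2\approx ut$. The *wave zone* $\mathcal W=\mathcal K\cap\{t>s_0s\}$ does not meet $\Sigma_{s_0}$. In $\mathcal W$ we have $r\approx t$, and in $\mathcal K\setminus\mathcal W$ we have $u\approx s\approx t$.

Let $\ell=du=(1,-\omega)$, with $\omega$ any unit vector when $r=0$. Write $\partial_\alpha=\ell_\alpha\partial_t+\bar\partial_\alpha$. Then $\bar\partial_0=0$ and $\bar\partial_i=(L_i+\omega_iu\partial_t)/t$, so
$$|\bar\partial w|\lesssim\frac{h[w]}{st},\qquad \Phi[w]\approx t^{3/2}\big(|w|+[dw]\big),\qquad\text{where }[dw]:=\frac st|\partial w|+|\bar\partial w|. \tag{3}$$

We use two formulas for second derivatives, the first for any symmetric tensor $A$:
$$A^{\alpha\beta}\partial_\alpha\partial_\beta w=A(\ell,\ell)\,\partial_t^2w+O(|A||\bar\partial\partial w|), \tag{4}$$
$$\partial_\alpha\partial_\beta w=-\partial_\alpha s\,\partial_\beta s\;\Box w+O(u^{-1}|L\partial w|). \tag{5}$$
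The first is immediate. For the second, let $\theta=(1,-x/t)=(s/t)\,ds$. Since $\partial_i=\theta_i\partial_t+L_i/t$, we have $\partial_\alpha\partial_\beta w=\theta_\alpha\theta_\beta\partial_t^2w+O(|L\partial w|/t)$. Take the trace, using $m(\theta,\theta)=-s^2/t^2$, and eliminate $\partial_t^2w$.

Write $(t,x)=sy$ with $y$ in the unit hyperboloid $\mathbb H^3$, whose gradient is $\nabla$ and whose volume form is $dy$. Then $dx/t=s^2dy$, and
$$s^2m(dw,dw)=-(Sw)^2+|\nabla w|^2,\qquad|\nabla w|^2=\frac{s^2}{t^2}|Lw|^2+\Big|\frac{x^i}tL_iw\Big|^2,\qquad S=\frac{s^2}t\partial_t+\frac{x^i}tL_i. \tag{6}$$
It follows that
$$h[w]\approx t\big(|w|+|Sw|+|\nabla w|\big),\qquad s[dw]\lesssim|Sw|+|\nabla w|,\qquad[ds]\lesssim1. \tag{7}$$
The rotations are $\Omega_{ij}=[L_i,L_j]=(x^iL_j-x^jL_i)/t$. Hence the Laplacians $\Delta_{\mathbb S^2}=\sum_{i<j}\Omega_{ij}^2$ and $\Delta_{\mathbb H^3}=\sum L_i^2-\Delta_{\mathbb S^2}$ send $w$ to $O(|L^{\le2}w|)$.

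Finally, we have the Sobolev inequalities
$$\|w\|_4\lesssim\|L^{\le1}w\|_2,\qquad\|w\|_\infty\lesssim\|L^{\le2}w\|_2. \tag{8}$$
Indeed, in the coordinates $x$ the slice $\Sigma_s$ is the ball of radius $(s^2-1)/2\ge s$, and $L_i=t\,\partial/\partial x^i$. Cut this ball into dyadic annuli and a ball of radius comparable to $s$. On each piece $t$ is comparable to the outer radius. Rescale each piece to unit size, apply the Euclidean inequalities, and sum.

Because $Ls=0$, $[L,S]=0$, $[L,\partial]$ is a constant vector field, and $[L_i,L_j]$ is as above, (8) applies term by term to $h_I$ and $\Phi_I$. For example, $\|\Phi_I\|_4\lesssim\|\Phi_I\|_2+\sum_i\|\Phi_{L_iI}\|_2$.

### 2.3. The bootstrap assumption

Let $d_n=\sum_{|I|\le n}(h_I+\Phi_I)$. Assume that the solution exists for $s_0\le s\le s_1$ and that
$$\|d_N\|_2\le\epsilon s^\delta. \tag{B}$$
We shall improve the right side to $C\epsilon^2s^\delta$.

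From a point of $\mathcal W$, move to the past keeping $x$ fixed. The ratio $t/s$ increases, so the segment stays in $\mathcal W$, with $t\approx r$, until it reaches $u=1$. In the coordinates $(s,x)$, define
$$e_n(s,x)=d_n(s,x)+\mathbf 1_{\mathcal W}\,\frac1s\int d_n(\sigma,x)\,d\sigma,$$
where the integral is over this segment. By (B), (8) and Minkowski's inequality,
$$\|e_N\|_2+\|e_{N-2}\|_\infty\lesssim\epsilon s^\delta. \tag{9}$$

We write $\mathcal R_n$ for any quantity that is $O(\epsilon s^{2\delta-1}e_n)$. Such remainders are harmless, since
$$\|\mathcal R_N\|_2+\|\mathcal R_{N-2}\|_\infty\lesssim\epsilon^2s^{-1/2}. \tag{10}$$
Bounding all factors but the highest by (9) gives, for $n\le N$,
$$\begin{aligned}&e_ke_l\lesssim\epsilon s^\delta e_n\quad\text{and}\quad s^{\delta-1}e_ke_l=\mathcal R_n&&\text{if }k,l\le n,\ k+l\le N+1,\\&s^{-1}e_ke_le_{l'}=\mathcal R_n&&\text{if }k+l+l'\le n.\end{aligned} \tag{11}$$

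## 3. The gauge condition

For a symmetric tensor $A$, let $\ell\cdot A=\ell_\alpha A^{\alpha\beta}$ and
$$\langle A\rangle=\frac{t^2}{s^2}|A(\ell,\ell)|+\frac ts|A|.$$
This is defined so that $|A(dv,dw)|\lesssim\langle A\rangle[dv][dw]$.

**Lemma 2.** *For $|I|\le N$,*
$$|\ell\cdot\partial H_I|\lesssim|\bar\partial H_I|,\qquad t|\ell\cdot H_I|\lesssim M+\frac ste_{|I|}. \tag{12}$$
*Moreover,*
$$\langle H\rangle+\langle SH\rangle+u\langle\partial_tH\rangle\lesssim\epsilon u^{-1/2}. \tag{13}$$

*Proof.* Lie derivatives along Killing fields of $m$ commute with the flat divergence. Thus
$$0=\partial_\alpha H_I^{\alpha\beta}=\ell_\alpha\partial_tH_I^{\alpha\beta}+\bar\partial_\alpha H_I^{\alpha\beta},$$
which gives the first bound in (12).

The second bound is trivial outside $\mathcal W$. Inside $\mathcal W$, integrate $|\partial_t(\ell\cdot H_I)|\lesssim h_I/(st)$ from $u=1$ at fixed $x$, using (2) and $dt=(s/t)\,ds$.

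The tensor $L_iH$ differs from $H_{L_i}$ by two terms, in each of which a constant matrix acts on one index of $H$. So $|(L_iH)(\ell,\ell)|\lesssim|\ell\cdot H_{L_i}|+|\ell\cdot H|$. By (12) and (3),
$$\langle H\rangle+\langle L_iH\rangle\lesssim\frac Mu+\frac{e_1}s,\qquad u\langle\partial_tH\rangle\lesssim t|\bar\partial H|+s|\partial H|\lesssim\frac{e_0}s.$$
Now (13) follows from (9) and the formula for $S$ in (6). ∎

In particular $\mathfrak g(ds,ds)=-1+O(\epsilon)$, so the slices $\Sigma_s$ are spacelike.

## 4. Two energy inequalities

**Lemma 3.** *For $a\ge2\eta$ and $|I|\le N$, with suprema over $[s_0,s_1]$,*
$$\sup s^{-a}\|h_I\|_2\lesssim\epsilon^2+\sup s^{-a}\|ts^2PH_I\|_2, \tag{14}$$
$$\sup s^{-a}\|\Phi_I\|_2\lesssim\epsilon^2+\sup s^{-a}\|st^{3/2}(P-\kappa)\phi_I\|_2. \tag{15}$$

*Proof.* If a vector field $\mathcal J$ vanishes for $u\le1$, the divergence theorem gives
$$s\frac d{ds}\int_{\Sigma_s}\frac st\,\mathcal J(ds)\,dx=\int_{\Sigma_s}\frac{s^2}t\,\partial_\alpha\mathcal J^\alpha\,dx.$$
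Let $w$ be a smooth function vanishing for $u\le1$.

*The wave equation.* Take $\mathcal J^\alpha=x^\alpha\mathfrak g(dw,dw)-2(Sw+w)\mathfrak g^{\alpha\beta}\partial_\beta w$. Direct computation gives
$$\partial_\alpha\mathcal J^\alpha=(SH)(dw,dw)-2(Sw+w)Pw.$$
By (6), (7) and (13),
$$s\mathcal J(ds)=(Sw+w)^2+|\nabla w|^2-w^2+O\big(\epsilon\,h[w]^2/t^2\big).$$

In geodesic polar coordinates on $\mathbb H^3$, integration by parts gives
$$\int\big((\partial_\varrho w)^2-w^2\big)\sinh^2\!\varrho\,d\varrho=\int\big(\partial_\varrho(w\sinh\varrho)\big)^2d\varrho\ge0.$$
Hence $\int|\nabla w|^2dy\ge\int w^2dy$. Define
$$E_0=\int\big((Sw+w)^2+|\nabla w|^2-w^2+\eta^2w^2\big)\frac{dx}t,\qquad E=\int\big(s\mathcal J(ds)+\eta^2w^2\big)\frac{dx}t.$$
Then $E_0$ dominates the integrals of both $(Sw+w)^2+\eta^2w^2$ and $\eta^2|\nabla w|^2$. Therefore $E_0\approx\|h[w]\|_2^2$ and $E=(1+O(\epsilon))E_0$. Also
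$$s\frac d{ds}\int\eta^2w^2\frac{dx}t=2\eta^2\int w(Sw+w)\frac{dx}t\le\eta E_0.$$
By (7) and (13), the term $(SH)(dw,dw)$ contributes $O(\epsilon)E$. For small $\epsilon$ we obtain
$$s\frac d{ds}E^{1/2}\le\eta E^{1/2}+C\|ts^2Pw\|_2.$$

Apply this to the components of $\chi(u)H_I$, where $\chi=0$ for $u\le1$ and $\chi=1$ for $u\ge2$. On $\Sigma_s\cap\{u\le2\}$ we have $t\approx s^2$, so this set has bounded measure. On it, (2) gives $h[(1-\chi)H_I]\lesssim M$ and
$$[P,\chi]H_I=2\chi'\mathfrak g(\ell,dH_I)+\big(\chi''H(\ell,\ell)+\chi'Pu\big)H_I=O(Mt^{-2}).$$
The cutoff therefore costs $O(M)=O(\epsilon^2)$ in both norms. Gronwall's inequality gives (14).

*The Klein–Gordon equation.* Take $\mathcal J^\alpha=\delta^\alpha_0\big(\mathfrak g(dw,dw)+\kappa w^2\big)-2\partial_tw\,\mathfrak g^{\alpha\beta}\partial_\beta w$. Then
$$\partial_\alpha\mathcal J^\alpha=(\partial_tH)(dw,dw)+(\partial_t\kappa)w^2-2\partial_tw\,(P-\kappa)w,$$
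$$\frac st\mathcal J(ds)=\frac{s^2}{t^2}(\partial_tw)^2+\frac{|Lw|^2}{t^2}+\kappa w^2+O(\epsilon[dw]^2).$$
So $E=\int(s/t)\mathcal J(ds)\,dx\approx\|\Phi[w]\|_2^2$. Since $s^2/t\approx u$, (13) gives
$$s\frac d{ds}E^{1/2}\le C\epsilon E^{1/2}+C\|st^{3/2}(P-\kappa)w\|_2.$$
Taking $w=\phi_I$ proves (15). ∎

## 5. The commuted equations

Let $\Pi$ be the orthogonal projection onto the tangent planes of the spheres of constant $t$ and $r$. Put $\widehat A=\Pi A\Pi$. The matrix $\Pi$ depends only on $\omega$ and annihilates $\ell^\sharp=m^{-1}\ell$.

Below, $\sum$ runs over the splittings of $I$ into complementary subwords $J,K$, and $\sum'$ over those with $J\ne\emptyset$.

**Lemma 4.** *Let $n=|I|\le N$. Then*
$$\begin{aligned}PH_I={}&\sum O\big(|\partial_t\widehat H_J||\partial_t\widehat H_K|\big)\,\ell^\sharp\otimes\ell^\sharp+{\sum}'O(M/t)\,\partial_t^2H_K\\&+\sum O\big(|\partial^{\le1}\phi_J||\partial^{\le1}\phi_K|\big)+\frac{\mathcal R_n}{ts^2},\end{aligned} \tag{16}$$
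*where the coefficients $O(\cdot)$ in the first line are scalars. Also*
$$st^{3/2}|(P-\kappa)\phi_I|\lesssim\sum_{\substack{J\ne\emptyset\\ J\text{ has only boosts}}}st^{3/2}|H_J||\partial^{\le2}\phi_K|+\mathcal R_n. \tag{17}$$

*Proof.* **Step 1: commutation.** Let $Q(\partial A,\partial B)$ be the bilinear form obtained from $\Lambda$ by replacing $g$ with $m$ and the two factors $H$ with $A$ and $B$. Our Lie derivatives annihilate $m$ and commute with the flat connection. Thus
$$PH_I=-{\sum}'H_J^{\alpha\beta}\partial_\alpha\partial_\beta H_K+\sum Q(\partial H_J,\partial H_K)+\sum O\big(|\partial^{\le1}\phi_J||\partial^{\le1}\phi_K|\big)+\mathcal C_I. \tag{18}$$
Here $\mathcal C_I$ consists of derivatives of terms $f(H)\,\partial H\,\partial H$ and $f(H)\,\partial^{\le1}\phi\,\partial^{\le1}\phi$, with $f$ smooth and $f(0)=0$.

By the definitions of $h$ and $\Phi$,
$$ts^2\big(|\partial H_J||\partial H_K|+|\partial^{\le1}\phi_J||\partial^{\le1}\phi_K|\big)\lesssim e_{|J|}e_{|K|},\qquad ts^2|H_J||\partial^2H_K|\lesssim e_{|J|}e_{|K|+1}. \tag{19}$$
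By the chain rule and (9), applying $k$ letters to $f(H)$ gives $O(e_k/t)$. Hence $ts^2\mathcal C_I=\mathcal R_n$ by (11).

**Step 2: semilinear terms.** Let $A=H_J$ and $B=H_K$, and let a dot denote $\partial_t$. We compute $Q(\partial A,\partial B)$ modulo $O(|\bar\partial A||\partial B|+|\partial A||\bar\partial B|)$. After multiplication by $ts^2$, this error is $O(s^{-1}e_{|J|}e_{|K|})=\mathcal R_n$.

We may replace each $\partial_\mu$ by $\ell_\mu\partial_t$. By (12), we may then drop every term containing $\ell\cdot\dot A$ or $\ell\cdot\dot B$. This removes the first three terms of $\Lambda$. Since $m(\ell,\ell)=0$, all that remains is
$$\tfrac14\ell^\alpha\ell^\beta\big(2\dot A^{\mu\nu}\dot B_{\mu\nu}-\operatorname{tr}_m\dot A\,\operatorname{tr}_m\dot B\big).$$
Now $m=\Pi-\frac12(\ell\otimes\underline\ell+\underline\ell\otimes\ell)$ with $\underline\ell=dt+dr$. So, modulo the same error, $A$ and $B$ may be replaced by $\widehat A$ and $\widehat B$. This gives the first sum in (16).

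**Step 3: quasilinear terms.** For $|K|\le N-1$, (18), (19) and (11) give $ts^2|\Box H_K|\lesssim\epsilon s^\delta e_{|K|+1}$. Also $|L\partial H_K|\lesssim s^{-2}e_{|K|+1}$. By (5) and the formula for $\bar\partial$,
$$u|\partial^2H_K|+t|\bar\partial\partial H_K|\lesssim s^{\delta-2}e_{|K|+1}. \tag{20}$$
Combining (4), (12) and (20), we get for $J\neq\emptyset$
$$ts^2H_J^{\alpha\beta}\partial_\alpha\partial_\beta H_K=O(M)\,s^2\partial_t^2H_K+O\Big(\Big(\frac s{tu}+\frac1t\Big)s^\delta e_{|J|}e_{|K|+1}\Big).$$
The last term is $\mathcal R_n$ by (11). This proves (16).

**Step 4: the scalar field.** We have
$$(P-\kappa)\phi_I=-{\sum}'\Big(H_J^{\alpha\beta}\partial_\alpha\partial_\beta\phi_K-\tfrac{c^2}2(\operatorname{tr}_mH_J)\phi_K\Big)+\text{cubic terms}.$$
The cubic terms come from the $O(|H|^2)$ part of $\kappa$. After multiplication by $st^{3/2}$ they are $O(st^{-2}e_ke_le_{l'})$ with $k+l+l'\le n$, hence $\mathcal R_n$.

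Suppose $J$ contains a translation. Commuting it to the left writes $H_J$ as a linear combination of tensors $\partial_\alpha H_{J'}$ with $|J'|<|J|$. By (12) and (3),
$$s^2|H_J|+st|\ell\cdot H_J|\lesssim e_{|J|-1}.$$
By (4) and (3), the corresponding term times $st^{3/2}$ is $O(s^{-1}e_{|J|-1}e_{|K|+1})=\mathcal R_n$. The remaining terms are those in (17). ∎

## 6. Two ordinary differential equations

We need to improve on the loss $s^\delta$ in (9) in only two places.

**Lemma 5.** *We have $t|\partial_t\widehat H|\lesssim\epsilon$, and $t|\partial_t\widehat H_I|\lesssim\epsilon s^\eta$ for $|I|\le N-4$.*

*Proof.* Outside $\mathcal W$, (9) gives $t|\partial H_I|\lesssim\epsilon s^{\delta-1}$. In $\mathcal W$, put
$$W_I=(\partial_t-\partial_r)(rH_I),\qquad V=\partial_t+\partial_r-\tfrac12H(\ell,\ell)\partial_t.$$
Then
$$W_I-2r\partial_tH_I=O(|H_I|+t|\bar\partial H_I|)=O(\epsilon s^{-1/2}),$$
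so it suffices to bound $\widehat W_I$. The identity
$$r\Box H_I=-(\partial_t+\partial_r)W_I+r^{-1}\Delta_{\mathbb S^2}H_I \tag{21}$$
and (4) give
$$VW_I+rPH_I=r^{-1}\Delta_{\mathbb S^2}H_I+O\big(|H|(|\partial H_I|+t|\bar\partial\partial H_I|)\big)=O(\epsilon t^{-2}s^{2\delta}),$$
by (9) and (20).

Now project with $\Pi$. The projection commutes with $V$ and kills the first sum in (16). The matter terms in (16) are $O(\epsilon^2t^{-3}s^{2\delta})$. Using (10) and $s^2\ge t$, we find
$$|V\widehat W_I|\lesssim\epsilon r^{-5/4}+\frac Mr{\sum}'|\widehat W_{\partial_tK}|.$$
The words $\partial_tK$ have length at most $|I|$, and the sum is empty if $I=\emptyset$.

We have $Vr=1$, and $V(s^2)=2u-tH(\ell,\ell)>0$ by (13). So a backward integral curve of $V$ stays in $\{s\le s_1\}$ and leaves $\mathcal W$ through $u=1$ or $t=s_0s$. At that point $|W_I|\lesssim\epsilon$, by (2) or (9). Gronwall's inequality gives $|\widehat W_\emptyset|\lesssim\epsilon$ and $\sum_{|I|\le N-4}|\widehat W_I|\lesssim\epsilon r^{CM}\lesssim\epsilon s^\eta$. ∎

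**Lemma 6.** *We have*
$$t^{3/2}|\partial^{\le4}\phi|\lesssim\epsilon,\qquad\|t^{3/2}\partial^{\le2}L_i\phi\|_4\lesssim\epsilon s^\eta+\epsilon\int_{s_0}^s\|\sigma H_{L_i}\|_4\,\frac{d\sigma}\sigma, \tag{22}$$
*where the norm under the integral is taken on $\Sigma_\sigma$.*

*Proof.* Let $|I|\le4$, so that $|I|\le N-4$. Put $\psi=t^{3/2}\phi_I$ and $b=H(ds,ds)$. A prime denotes $s^{-1}S$, the derivative in $s$ along rays from the origin. The ratio $t/s$ is constant on these rays, and
$$\Box w=-w''-\frac3sw'+s^{-2}\Delta_{\mathbb H^3}w.$$
So (9) gives $t^{3/2}\Box\phi_I=-\psi''+O(\epsilon s^{\delta-2})$. By (5), $P\phi_I=(1-b)\Box\phi_I+O(u^{-1}|H||L\partial\phi_I|)$. Hence
$$(1-b)\psi''+\kappa\psi=-t^{3/2}(P-\kappa)\phi_I+O(\epsilon s^{-3/2}).$$

The components of $ds$ are constant on rays, so (13) gives $|b|\lesssim\epsilon$ and $|b'|+|\kappa'|\lesssim\epsilon u^{-1/2}/s$. The last expression has integral $O(\epsilon)$ along any ray in $\mathcal K$, because $ds/s=du/u$ there.

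A ray enters $\mathcal K$ either through $u=1$, near which $\psi=0$, or through $\Sigma_{s_0}$, where $|\psi|+|\psi'|\lesssim\epsilon$. Gronwall's inequality for $\big((1-b)\psi'^2+\kappa\psi^2\big)^{1/2}$ yields
$$t^{3/2}|\phi_I|\lesssim\epsilon+\int_{\text{ray}}t^{3/2}|(P-\kappa)\phi_I|\,d\sigma.$$

If $I$ has only translations, the sum in (17) is empty, and (10) gives the first bound in (22). If $I$ is $L_i$ preceded by at most two translations, the sum has only the term $J=L_i$. The first bound then gives
$$t^{3/2}|\phi_I|\lesssim\epsilon+\epsilon\int_{\text{ray}}|\sigma H_{L_i}|\,\frac{d\sigma}\sigma.$$
The measure $dx/t^3$ is dilation invariant, and $\Sigma_s$ has measure $O(\log s)$. Minkowski's inequality gives the second bound. ∎

## 7. Closing the bootstrap

Define the *rank* of a word by
$$\operatorname{rk}I=2\cdot\#\{\text{translations in }I\}+5\cdot\#\{\text{boosts in }I\}.$$
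Trading a boost for two translations lowers the rank. Let $X_p(s)$ and $Y_p(s)$ be the sums of $\|h_I\|_2$ and of $\|\Phi_I\|_2$, respectively, over all words with $|I|\le N$ and $\operatorname{rk}I\le p$. Thus $X_{-1}=Y_{-1}=0$.

For $0\le p\le5N$ and $a=4^p\eta$, we prove
$$X_{p-1}+Y_{p-1}\lesssim\epsilon^2s^a\quad\Longrightarrow\quad Y_p\lesssim\epsilon^2s^{2a},\quad X_p\lesssim\epsilon^2s^{4a}. \tag{23}$$
Fix $I$ with $|I|\le N$ and $\operatorname{rk}I\le p$.

### The scalar field

Consider a term $st^{3/2}|H_J||\partial^{\le2}\phi_K|$ of (17), and write $J=L_iJ^-$. Because $h[w]$ contains $s|Lw|$, we gain a boost:
$$s|H_J|\lesssim h_{J^-}.$$
Similarly, (8) gives
$$\|sH_J\|_4\lesssim\|h_J\|_2,\qquad\|sH_J\|_\infty\lesssim\|h_{L^{\le1}J}\|_2,\qquad\|tH_J\|_\infty\lesssim\|h_{L^{\le2}J}\|_2,$$
with summation over the indicated words.

Let $q=\operatorname{rk}K$. Then $\operatorname{rk}J\le p-q$ and $q\le p-5$. In particular, the words $\partial^{\le2}K$ have rank less than $p$. There are four cases.

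1. **$q\le4$.** Then $K$ consists of at most two translations. We have $\|sH_J\|_2\lesssim X_{p-1}$, and $\|t^{3/2}\partial^{\le2}\phi_K\|_\infty\lesssim\epsilon$ by (22).

2. **$q=5$.** Then $K$ is a single boost, and $\|sH_J\|_4+\|sH_K\|_4\lesssim X_{p-1}$. By (22), $\|t^{3/2}\partial^{\le2}\phi_K\|_4\lesssim\epsilon s^a$.

3. **$6\le q\le10$.** The words $L^{\le1}J$ have rank less than $p$ and length at most $N$, so $\|sH_J\|_\infty\lesssim X_{p-1}$. Since $|K|\le5$, we also have $\|t^{3/2}\partial^{\le2}\phi_K\|_2\lesssim Y_{p-1}$.

4. **$q>10$.** Then $|K|\ge3$. The words $L^{\le2}J$ have rank less than $p$ and length at most $N$, so $\|tH_J\|_\infty\lesssim X_{p-1}$. Also $\|st^{1/2}\partial^{\le2}\phi_K\|_2\lesssim\|\Phi_{\partial^{\le1}K}\|_2\lesssim Y_{p-1}$.

In each case Hölder's inequality bounds the $L^2$ norm of the term by $C\epsilon^2s^{2a}$. By (10) and (15), $Y_p\lesssim\epsilon^2s^{2a}$.

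### The metric

We estimate the three sums in (16), multiplied by $ts^2$, in $L^2$.

*First sum.* By symmetry we may assume $|J|\le N/2\le N-4$. The term is $O(t|\partial_t\widehat H_J|\,h_K)$. By Lemma 5, its norm is $O(\epsilon X_p)$ if $J=\emptyset$, and $O(\epsilon s^\eta X_{p-1})$ otherwise.

*Second sum.* Each term is $O(Mh_{\partial_tK})$, where $\partial_tK$ has rank at most $p$ and length at most $N$. Its norm is $O(\epsilon X_p)$.

*Third sum.* Each term is bounded by a multiple of
$$\big(st^{1/2}|\partial^{\le1}\phi_J|\big)\big(st^{1/2}|\partial^{\le1}\phi_K|\big)\lesssim\Phi_J\Phi_K.$$
If one word has rank at most 4, its factor is $O(\epsilon)$ by (22), and the norm is $O(\epsilon Y_p)$. Otherwise $L_iJ$ and $L_iK$ have rank at most $p$ and length at most $N$, so $\|\Phi_J\|_4\|\Phi_K\|_4\lesssim Y_p^2$.

Together with (10) and the bound for $Y_p$, these estimates give
$$\|ts^2PH_I\|_2\lesssim\epsilon X_p+\epsilon^2s^{4a}.$$
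Apply (14) with exponent $4a$, sum over $I$, and absorb the term $\epsilon\sup s^{-4a}X_p$. This proves (23).

At $p=5N$ we obtain $\|d_N\|_2\le C\epsilon^2s^\delta$, which strictly improves (B) for small $\epsilon$. By continuity and the continuation criterion, the solution exists in all of $\mathcal K$ and satisfies this bound. The pointwise bounds in Theorem 1 follow from (8) and (22).

## 8. Completeness

Since $|g-m|\lesssim\epsilon$ everywhere, $t$ is a time function and causal curves satisfy $|dx/dt|\le2$. Hence every past-inextendible causal curve reaches the spacelike boundary $\Sigma$, and the solution is a globally hyperbolic development.

Let $\gamma:[0,\lambda_*)\to\mathbb R^{1+3}$ be an affinely parametrized future causal geodesic with $\lambda_*<\infty$. It suffices to show that $t$ is bounded on $\gamma$, for then $\gamma$ has an endpoint and extends. Dots now denote $d/d\lambda$.

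Suppose $\gamma$ never enters $\mathcal K$. Then for large $t$ it lies in the Schwarzschild region. There $-g(\partial_t,\dot\gamma)\approx\dot t$ is conserved, so $t$ is bounded.

Otherwise $\gamma$ eventually stays in $\mathcal K$, since $s$ increases and $u$ cannot decrease where $u\le3$. Put
$$\xi=g(\dot\gamma,\cdot),\qquad z=-\xi(S),\qquad \nu=-g(\dot\gamma,\dot\gamma),$$
so that $\nu\ge0$ is constant. Apply (6), (7) and (13) to the covector $\xi$. The inequality $\mathfrak g(\xi,\xi)\le0$ then gives $s[\xi]\lesssim|z|$. Therefore
$$\dot s=g^{-1}(ds,\xi)=(1+O(\epsilon))\,z/s,$$
and in particular $z>0$. Hamilton's equations and (13) give
$$\dot z=\nu+\tfrac12(Sg^{\alpha\beta})\xi_\alpha\xi_\beta\le2\nu+C\epsilon\frac{z^2}{s^2}\le2\nu+\frac{z\dot s}s.$$
Thus $\frac d{d\lambda}(z/s)\le2\nu$. So $\dot s$, $s$ and $t\le s^2$ are bounded on $[0,\lambda_*)$. This completes the proof of Theorem 1. ∎

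## 9. The model system

The same argument gives the second theorem announced in [1], proved in [3]. It concerns the system
$$-\Box U=A^{\alpha\beta}\partial_\alpha\phi\,\partial_\beta\phi+A_0\phi^2,\qquad-\Box\phi+UB^{\alpha\beta}\partial_\alpha\partial_\beta\phi+c^2\phi=0,$$
with arbitrary constant coefficients.

**Theorem 7.** *Let $N\ge8$. Smooth data at $t=2$ that are supported in the unit ball and sufficiently small in $W^{N+1,2}\times W^{N,2}$ have a global solution.*

*Proof.* We may take $B$ symmetric. If $B=0$, one solves two linear equations in turn. Otherwise dilate by 3, put $H=-UB$, $\kappa=c^2$ and $M=0$, and assume (B). In place of (16) we have
$$\Box H_I=\sum O(|\partial^{\le1}\phi_J||\partial^{\le1}\phi_K|),$$
summed over disjoint subwords $J,K$ of $I$. We use (14) with $\Box$ in place of $P$, and Lemma 5 is not needed. Three uses of the gauge condition must be replaced.

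*The bound (13).* For $|I|\le1$, (21) and (9) give $|(\partial_t+\partial_r)W_I|\lesssim\epsilon t^{-3/2}$ in $\mathcal W$. Integrate at fixed $u$ from $t=s_0s$, where $t\approx u$. This gives $t|\partial H_I|\lesssim\epsilon u^{-1/2}$. Integrating in $t$ from $u=1$ then gives $t|H_I|\lesssim\epsilon u^{1/2}$. Outside $\mathcal W$ both bounds follow from (9). Since $\langle\cdot\rangle\lesssim(t/u)|\cdot|$, they imply (13).

*The divergence form of $P$.* The proof of (15) acquires the term $\partial_\alpha H^{\alpha\beta}\partial_\beta w$. It contributes $O(\epsilon)E$, because $t|\partial H|\lesssim\epsilon$.

*Step 4 of Lemma 4, when $J$ contains a translation.* If $|K|\le N-2$, the weighted term is $O(s^{-1}e_{|J|-1}e_{|K|+2})$. This is $\mathcal R_N$ in general and $\mathcal R_{N-2}$ for $|I|\le4$, which is all that §§6–7 use. If $|K|=N-1$, then $J$ is a single translation and the term is $O(\epsilon\Phi_{\partial K})$. Its norm is $O(\epsilon Y_p)$, which is absorbed in (15).

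Lemma 6 and the induction of §7 now apply as before. ∎

## References

1. P. G. LeFloch and Y. Ma, *The global nonlinear stability of Minkowski space for the Einstein equations in the presence of a massive field*, C. R. Math. 354 (2016), 948–953; arXiv:1507.02715.
2. P. G. LeFloch and Y. Ma, *The Global Nonlinear Stability of Minkowski Space for Self-Gravitating Massive Fields*, World Scientific, 2017; arXiv:1511.03324.
3. P. G. LeFloch and Y. Ma, *The global nonlinear stability of Minkowski space for self-gravitating massive fields. The wave–Klein–Gordon model*, Comm. Math. Phys. 346 (2016), 603–665.
4. Q. Wang, *An intrinsic hyperboloid approach for Einstein Klein–Gordon equations*, J. Differential Geom. 115 (2020).
5. A. D. Ionescu and B. Pausader, *The Einstein–Klein–Gordon Coupled System: Global Stability of the Minkowski Solution*, Ann. of Math. Studies 213, Princeton, 2022.
6. P. G. LeFloch and Y. Ma, *Nonlinear stability of self-gravitating massive fields*, Ann. PDE 10 (2024).
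7. D. Christodoulou and S. Klainerman, *The Global Nonlinear Stability of the Minkowski Space*, Princeton, 1993.
8. H. Lindblad and I. Rodnianski, *Global existence for the Einstein vacuum equations in wave coordinates*, Comm. Math. Phys. 256 (2005), 43–110; *The global stability of Minkowski space-time in harmonic gauge*, Ann. of Math. 171 (2010), 1401–1477.
9. D. Shen, *The stability of Minkowski spacetime*, arXiv:2605.26506.
10. Y. Ma, X. Wu and W. Zhang, *Gravitational radiation coupled to a real massive scalar field*, arXiv:2610.33928.
11. P. G. LeFloch, J. Oliver and Y. Tsutsumi, *Boundedness of the conformal hyperboloidal energy for a wave–Klein–Gordon model*, arXiv:2212.12590.
12. X. Chen and H. Lindblad, *Asymptotics and scattering for wave–Klein–Gordon systems*, arXiv:2301.07083.
13. H. Lindblad and M. Taylor, *Global stability of Minkowski space for the Einstein–Vlasov system in the harmonic gauge*, arXiv:1707.06079.
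14. S. Klainerman, *Global existence of small amplitude solutions to nonlinear Klein–Gordon equations in four space-time dimensions*, Comm. Pure Appl. Math. 38 (1985), 631–641.
15. L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997.
16. L. Blanchet, *Gravitational radiation from post-Newtonian sources and inspiralling compact binaries*, Living Rev. Relativity 17 (2014), 2.
17. Y. Choquet-Bruhat, *General Relativity and the Einstein Equations*, Oxford, 2009.
18. D. Tataru, *Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation*, Trans. Amer. Math. Soc. 353 (2001).
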